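\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The square of the Kervaire class in dimension $62$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from Xu's relation $\theta_4^2=0$, we construct a $\theta_5$ whose square is the sum of a multiple of $2$ and an element of a Toda bracket $\langle b,2,\eta\rangle$. We deduce that $\theta_5^4=0$. A filtered version of the argument shows that every $h_j^2$ survives to the $E_6$-page of the Adams spectral sequence, one page beyond the bound of Burklund and Xu.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Browder \cite{Brd}, the Kervaire invariant problem asks for which $j$ the class
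$$h_j^2\in\Ext^{2,2^{j+1}}$$
survives in the Adams spectral sequence at the prime $2$. An element of $\pi_{2^{j+1}-2}$ detected by $h_j^2$ is called a $\theta_j$. The strong form of the problem asks for a $\theta_j$ of order $2$. Barratt, Jones and Mahowald related it to the squares of these elements.

\begin{thm}[\cite{BJM2}]\label{bjm}
If some $\theta_j$ satisfies $2\theta_j=0$ and $\theta_j^2=0$, then some $\theta_{j+1}$ has order $2$.
\end{thm}

Mahowald and Tangora \cite{MT} found $\theta_4$, which has order $2$, and a $\theta_5$ was first constructed in \cite{BJM1}. Xu \cite{Xu} proved that $\theta_4^2=0$, and so solved the strong problem in dimension $62$. Hill, Hopkins and Ravenel \cite{HHR} showed that there is no $\theta_j$ for $j\geq7$, and Lin, Wang and Xu \cite{LWX} showed that there is a $\theta_6$. The last paper also proves that $\theta_5^2$ has Adams filtration at least $10$. It leaves open whether some $\theta_5$ has square zero and whether some $\theta_6$ has order $2$; see also \cite{May}.

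Our main result is a vanishing theorem for $\theta_5$. All spectra are $2$-complete. Let $M=S^0\cup_2e^1$, and let $\tilde\eta$ be a generator of $\pi_2M\cong\Z/4$. It projects to $\eta$ on the top cell.

\begin{thm}\label{main}
There is a $\theta_5$ of order $2$ such that
$$\theta_5^4=0.$$
Moreover, there are an element $\alpha\in\pi_{124}$ and a map $\beta:\Sigma^{122}M\to S^0$ with
$$\theta_5^2=2\alpha+\beta\circ\tilde\eta.$$
\end{thm}

The second summand lies in $\langle b,2,\eta\rangle$, where $b\in\pi_{122}$ is the restriction of $\beta$ to the bottom cell. The proof gives the following as well.

\begin{cor}\label{ann}
For this $\theta_5$, we have $\theta_5^2y^2=0$ whenever $y\in\pi_{4k+2}$ and $2y=0$.
\end{cor}

Every $\theta_5$ is nilpotent by Nishida's theorem \cite{Ni}, but we know of no earlier proof that a specified small power of a $\theta_5$ vanishes. The computational input for Theorem \ref{main} lies in stems at most $62$.

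The same method applies to all $j$, provided that we work modulo high filtration. Burklund and Xu \cite{BX} proved that every $h_j^2$ survives to the $E_5$-page. We gain one page. Here $\lambda$ is the deformation parameter of the $\F_2$-synthetic sphere $\mathbb S$, which is recalled in Section 4.

\begin{thm}\label{allj}
For every $j\geq4$, the class $h_j^2$ lifts to an element of order $2$ in the homotopy of $\mathbb S/\lambda^5$. In particular,
$$d_r(h_j^2)=0\quad\text{for }2\leq r\leq5.$$
\end{thm}

Thus the differentials on $h_j^2$ for $j\geq7$, which exist by \cite{HHR}, have length at least $6$.

\begin{rem}
The statement one would most like is $\theta_5^2=0$, since Theorem \ref{bjm} would then solve the strong problem in dimension $126$. We do not prove or disprove it. Our argument does not evaluate $\alpha$ or $\beta$, and it does not decide whether $\theta_5^3=0$ or whether some $\theta_6$ has order $2$.
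\end{rem}

\begin{rem}
Milgram \cite{Mil} tried to obtain $\theta_{j+2}$ from the hypotheses of Theorem \ref{bjm}. As reported in \cite{Xu}, his argument contains an error. We likewise use $\theta_j^2=0$ to study the stem of $\theta_{j+1}^2$, but our conclusion is weaker and we use none of his results. Burklund and Xu \cite[Section 7]{BX} studied $\theta_5^2$ by shuffling the bracket $\langle2,\theta_4,\theta_4,2\rangle$.
\end{rem}

Our approach is to divide the $C_2$-norm of $\theta_4$ by the square of the Euler class, and then to use that the norm is multiplicative. Divisibility by the Euler class is the Bruner--Greenlees description of the root invariant \cite{BG}, and Bruner \cite{Br} used it to study root invariants of products. The quadratic construction on a Moore spectrum is the method of \cite{BJM2}, and its synthetic form is due to \cite{BX}.

Section 2 deduces Theorem \ref{main} from three statements. The first is a general formula for a square, proved in Section 3. The second is proved in Section 4, where we set up the filtered sphere. Section 5 contains the proof of Theorem \ref{allj}. Section 6 supplies the third statement and a calculation in $\Ext$.

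\section{The proof of the main theorem}

Let $P_q^r$ denote stunted real projective space, with cells in dimensions $q$ through $r$. For $x\in\pi_n$, the quadratic construction gives a map
$$N(x):D_2S^n=\Sigma^nP_n^\infty\longrightarrow S^0$$
that restricts to $x^2$ on the bottom cell. Suppose that $N(x)$ is null on $\Sigma^nP_n^{n+1}$. Then it factors through a map $T:\Sigma^nP_{n+2}^\infty\to S^0$. We call the restriction $t\in\pi_{2n+2}$ of such a $T$ to the bottom cell a \emph{cup-two square} of $x$.

Let $K=S^0\cup_\eta e^2\cup_2e^3$ be the cofiber of an extension $\bar\eta:\Sigma M\to S^0$ of $\eta$. Write $u$ and $v$ for the mod $2$ homology generators of $\Sigma^nM$ in degrees $n$ and $n+1$.

\begin{thm}\label{square}
Let $n$ be even, and let $t$ be a cup-two square of $x\in\pi_n$. Then
$$t^2=2\alpha+\beta\circ\tilde\eta+\nu\gamma,$$
where $\alpha\in\pi_{4n+4}$, $\beta$ is a map $\Sigma^{4n+2}M\to S^0$, and $\gamma$ is a multiple of an element of $\langle x,x,x\rangle x$.
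\end{thm}

\begin{lem}\label{cup}
The element $\theta_4$ has a cup-two square that is detected by $h_5^2$.
\end{lem}

\begin{lem}\label{K}
For $n\equiv2\pmod4$, there is a map $\Sigma^{2n}K\to D_2(\Sigma^nM)$ that is the inclusion of the bottom cell on $S^{2n}$ and carries the generator of $H_{2n+2}(\Sigma^{2n}K;\F_2)$ to $v^2$.
\end{lem}

These are proved in Sections 3, 4 and 6 respectively. We also use that $\pi_{61}=0$ \cite{WX} and that $\pi_{62}\cong(\Z/2)^4$ \cite{IWX}.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{ann}]
Let $\theta_5$ be the cup-two square given by Lemma \ref{cup}. It has order $2$ because $2\pi_{62}=0$.

The bracket $\langle\theta_4,\theta_4,\theta_4\rangle$ has indeterminacy $\theta_4\pi_{61}=0$. The Jacobi identity \cite[Chapter III]{Toda} gives $3\langle\theta_4,\theta_4,\theta_4\rangle=0$, so the bracket is zero. Theorem \ref{square} now gives
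$$\theta_5^2=2\alpha+\beta\circ\tilde\eta.$$

Let $y\in\pi_n$ with $n\equiv2\pmod4$ and $2y=0$. Extend $y$ over $\Sigma^nM$ and apply the quadratic construction. By Lemma \ref{K}, the element $y^2$ extends over $\Sigma^{2n}K$. Equivalently, $y^2\circ\bar\eta=0$. The Spanier--Whitehead dual of $\bar\eta$ is a suspension of $\pm\tilde\eta$, so $\tilde\eta\circ y^2=0$ in $\pi_*M$. Therefore
$$\theta_5^2y^2=\alpha\cdot2y^2+\beta\circ(\tilde\eta\circ y^2)=0.$$
Taking $y=\theta_5$ gives $\theta_5^4=0$.
\end{proof}

\section{The square of a cup-two square}

For use in Section 5, we work with a $\Z$-graded $E_\infty$-ring $R$, whose piece of weight $w$ is written $R(w)$. An ungraded ring is placed in weight $0$. Let $L$ be the real sign representation of $C_2$. Give $R$ the trivial action, and form the Borel equivariant homotopy groups
$$\pi_{p+qL}R(w)=[S^{p+qL},R(w)]^{C_2}=[\Sigma^pP_q^\infty,R(w)].$$
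Together they form a ring, in which the classes with $p$ and $q$ even are central. We need three standard facts.
\begin{itemize}
\item Forgetting the action is a ring homomorphism. It corresponds to restriction to the bottom cell of $\Sigma^pP_q^\infty$.
\item Let $a:S^0\to S^L$ be the Euler class. Multiplication by $a^k$ is induced by the collapse map in the cofiber sequence
$$P_q^{q+k-1}\longrightarrow P_q^\infty\longrightarrow P_{q+k}^\infty\overset{\partial}{\longrightarrow}\Sigma P_q^{q+k-1}.$$
\item For $x\in\pi_nR(w)$, the quadratic construction is the norm $N(x)\in\pi_{n+nL}R(2w)$. This is $x\wedge x$ followed by the multiplication of $R$. For $n$ even we have $N(x^2)=N(x)^2$.
\end{itemize}
In this notation, a cup-two square of $x$ is the underlying class of a $T$ with $N(x)=a^2T$.

\begin{lem}\label{torsion}
Let $n$ be even, and let $T\in\pi_{n+(n+2)L}R(w)$ have underlying class $t$. If $a^4T^2=0$, then
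$$t^2=2\alpha+\beta\circ\tilde\eta+\nu\gamma$$
for some $\alpha\in\pi_{4n+4}R(2w)$, $\beta:\Sigma^{4n+2}M\to R(2w)$ and $\gamma\in\pi_{4n+1}R(2w)$.
\end{lem}

\begin{proof}
A nullhomotopy of $a^4T^2$ factors $T^2$ as
$$\Sigma^{2n}P_{2n+4}^\infty\overset{\partial}{\longrightarrow}\Sigma^{2n+1}P_{2n}^{2n+3}\overset{\varphi}{\longrightarrow}R(2w).$$
Hence $t^2=\varphi\circ\omega$, where $\omega$ is a suspension of the attaching map of the top cell of $P_{2n}^{2n+4}$.

Four times the canonical line bundle over $\mathbb{R}P^3$ is trivial, and $4$ divides $2n$. So $P_{2n}^{2n+3}\simeq\Sigma^{2n}\mathbb{R}P^3_+$. The top cell of $\mathbb{R}P^3$ splits off stably, since $\mathbb{R}P^3$ is parallelizable. This gives
$$\Sigma^{2n+1}P_{2n}^{2n+3}\simeq S^{4n+1}\vee\Sigma^{4n+2}M\vee S^{4n+4},$$
with the first summand included as the bottom cell. The components of $\omega$ lie in $\pi_3$, $\pi_2M$ and $\pi_0$. The first two are multiples of $\nu$ and $\tilde\eta$. The last is $\pm2$, because $2n+4$ is even. We take $\gamma$, $\beta$ and $\alpha$ to be the corresponding multiples of the restrictions of $\varphi$ to the three summands.
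\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
We have $N(x)=a^2T$ and $x^2=0$. Therefore
$$a^4T^2=N(x)^2=N(x^2)=0,$$
and Lemma \ref{torsion} applies. We use the nullhomotopy of $a^4T^2$ obtained from this chain of identifications and the norm of a nullhomotopy $z$ of $x^2$. It remains to identify the restriction $\gamma_0$ of $\varphi$ to the bottom cell.

Forget the group action. For $k\geq2$, the map $a^k:S^0\to S^k$ has a unique nullhomotopy up to homotopy. In particular, $N(x)\simeq a^2T$ determines a nullhomotopy $z'$ of $x^2$. The class $\gamma_0$ is the difference between our chosen nullhomotopy of $a^4T^2$ and the one induced by the nullhomotopy of $a^4$.

Number the four copies of $x$ so that $N(x)^2$ is $(x_1x_2)(x_3x_4)$ and $N(x^2)$ is $(x_1x_3)(x_2x_4)$. The identification between the two interchanges $x_2$ and $x_3$. The nullhomotopy of $a^4$ can be performed on the first factor $a^2$, so it induces $z'$ on $x_1x_2$, multiplied by $x_3x_4$. The chosen nullhomotopy is $z\wedge z$. It is homotopic to $z$ on $x_1x_3$, multiplied by $x_2x_4$.

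Both are thus products of $x_4$ with a nullhomotopy of $x_1x_2x_3$. Read these three factors in the order $x_2x_1x_3$. One nullhomotopy kills the first two factors, and the other kills the last two. Their difference is, up to sign, an element of $\langle x,x,x\rangle$. Hence $\gamma_0\in\pm\langle x,x,x\rangle x$.
\end{proof}

\section{The filtered sphere}

We use the filtered model of the $\F_2$-synthetic sphere \cite{Pst,GIKR,BHS}; see also \cite[Section 7]{BX}. Put
$$\Gamma(w)=\mathrm{Tot}\,\tau_{\geq w}\bigl(H\F_2^{\wedge(\bullet+1)}\bigr),\qquad\Gamma_m(w)=\Gamma(w)/\Gamma(w+m).$$
Then $\Gamma$ is a complete filtered $E_\infty$-ring with structure maps $\lambda:\Gamma(w+1)\to\Gamma(w)$, and $\Gamma(w)=S^0$ for $w\leq0$. The quotient $\Gamma_m$ is the $E_\infty$-ring called $\mathbb S/\lambda^m$ in the introduction. There are cofiber sequences of $\Gamma_{m+k}$-modules
$$\Gamma_k(w+m)\overset{\lambda^m}{\longrightarrow}\Gamma_{m+k}(w)\longrightarrow\Gamma_m(w)\overset{\delta}{\longrightarrow}\Sigma\Gamma_k(w+m).$$
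We write $\bar x$ for the image of a class $x$ in $\Gamma_1$. The following properties will be used.

\begin{enumerate}
\item We have $\pi_n\Gamma_1(w)=\Ext^{w-n,w}$. A class lifts to $\Gamma_m(w)$ exactly when the Adams differentials $d_2,\dots,d_m$ vanish on it. It lifts to $\Gamma(w)$ exactly when it is a permanent cycle. If it is also nonzero in $E_\infty$, then it detects the image of any such lift in $\pi_n$.

\item The ring $\Gamma_1$ is an $E_\infty$-algebra over $\Gamma_1(0)=H\F_2$. A map $X\to\Gamma_1(w)$ is therefore the same as a homomorphism $H_*(X;\F_2)\to\pi_*\Gamma_1(w)$. The norm induces the algebraic Steenrod operations \cite[Chapter IV]{BMMS}. In particular, for $n=2^{j+1}-2$, the map $N(h_j^2)$ takes the homology class of the $(2n+2)$-cell to $Sq^0(h_j^2)=h_{j+1}^2$.

\item We have $\Gamma_2(0)=H\Z/4$, and $2=\lambda\tilde2$ for a class $\tilde2\in\pi_0\Gamma(1)$ lifting $h_0$. The homotopy of $\Gamma_1(2)$ is spanned by $h_0^2$ in degree $0$ and $h_1$ in degree $1$.

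\item Let $I$ be the fiber of $\Gamma_3\to\Gamma_2$, so that $I(w)=\Gamma_1(w+2)$. The multiplication $I\wedge I\to\Gamma_3$ is $C_2$-equivariantly null.
\end{enumerate}

To see (4), let $\mathbf1$ be the unit filtered spectrum, and let $J$ be the fiber of $\mathbf1/\lambda^3\to\mathbf1/\lambda^2$. Then $I=\Gamma\wedge J$. The object $J\wedge J$ is built from free filtered spectra on generators of weight at most $-4$, and $\mathbf1/\lambda^3$ vanishes in those weights. So the spectrum of maps from $J\wedge J$ to $\mathbf1/\lambda^3$ is zero, as are its homotopy fixed points.

\begin{lem}\label{base}
There is a lift $x\in\pi_{30}\Gamma(32)$ of $h_4^2$ such that $2x=0$ and $N(x)$ is null on $\Sigma^{30}P_{30}^{31}$.
\end{lem}

\begin{proof}
Choose any lift $x$. It maps to $\theta_4$. The group $\pi_d(S^0/\Gamma(w))$ is assembled from subquotients of the groups $\Ext^{s,d+s}$ with $d+s<w$. For $(d,w)=(31,32)$, $(61,64)$ and $(62,64)$, only $s\leq0$, $s\leq2$ and $s\leq1$ occur respectively, and all of these groups vanish. So the maps
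$$\pi_{30}\Gamma(32)\to\pi_{30},\qquad\pi_{60}\Gamma(64)\to\pi_{60},\qquad\pi_{61}\Gamma(64)\to\pi_{61}$$
are injective. From $2\theta_4=0$ we get $2x=0$. From Xu's theorem $\theta_4^2=0$ we get $x^2=0$. Finally, $\pi_{61}=0$ gives $\pi_{61}\Gamma(64)=0$, so $N(x)$ is null on the first two cells.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cup}]
By Lemma \ref{base}, we can write $N(x)=a^2T$ in $\Gamma(64)$. The underlying class of $T$ reduces to $h_5^2$ by (2). Its image in $\pi_{62}$ is a cup-two square of $\theta_4$, and is detected by $h_5^2$ by (1).
\end{proof}

\section{More about the classes $h_j^2$}

Throughout this section, $j\geq4$, $w=2^{j+1}$ and $n=w-2$. We need the following groups, which are computed in Section 6.

\begin{lem}\label{ext}
For $k\geq7$, the groups $\Ext^{3,2^k}$, $\Ext^{4,2^k}$, $\Ext^{5,2^k}$ and $\Ext^{4,2^k+1}$ are zero. For $k\geq6$, the group $\Ext^{3,2^k+1}$ is spanned by $h_0h_{k-1}^2$.
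\end{lem}

We first control the square of a lift of $h_{j+1}^2$. The conclusion holds in $\Gamma_3$, although the vanishing hypothesis is imposed only in $\Gamma_2$.

\begin{lem}\label{filtsq}
Let $x\in\pi_n\Gamma_3(w)$ lift $h_j^2$. Suppose that the restriction of $N(x)$ to $\Sigma^nP_n^{n+1}$ becomes null in $\Gamma_2(2w)$. Then every lift $\theta\in\pi_{2n+2}\Gamma_3(2w)$ of $h_{j+1}^2$ satisfies
$$\theta^2=\lambda^2(h_0y)$$
for some $y\in\Ext^{5,4w+1}$.
\end{lem}

\begin{proof}
The restriction of $N(x)$ to $\Sigma^nP_n^{n+1}$ lifts to $I(2w)$. By (2), this lift extends over $\Sigma^nP_n^\infty$. Hence
$$N(x)=a^2T+\varepsilon,$$
where $\varepsilon$ comes from $I(2w)$. The underlying class $t$ of $T$ lifts $h_{j+1}^2$, again by (2).

We have $2\varepsilon=0$, since $I(2w)$ is an $H\F_2$-module, and $\varepsilon^2=0$ by (4). The class $x^2$ also comes from $I$, so (4) gives $N(x^2)=0$. It follows that
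$$a^4T^2=N(x)^2=N(x^2)=0.$$
Lemma \ref{torsion} gives $t^2=2\alpha+\beta\circ\tilde\eta+\nu\gamma$ in $\pi_{4w-4}\Gamma_3(4w)$. We treat the three terms separately.

The last term vanishes, because $\nu$ acts through $\pi_3\Gamma_3(0)=0$.

For the middle term, consider the image of $\tilde\eta$ in $\pi_2(M\wedge\Gamma_3(0))$. Since $\pi_2(M\wedge H\Z/4)=0$, it comes from $\pi_2(M\wedge\Gamma_1(2))$. By (3), that group is spanned by $h_1$ on the top cell. So $\beta\circ\tilde\eta$ is a multiple of $\lambda^2(h_1b')$, where $b'$ is the value of $\bar\beta$ on the top homology class of $\Sigma^{4w-6}M$. But $b'\in\Ext^{5,4w}=0$.

For the first term, we have $\bar\alpha\in\Ext^{4,4w}=0$. Write $\alpha=\lambda\alpha_1$. Then
$$t^2=2\alpha=\lambda^2(h_0\bar\alpha_1).$$

Any other lift of $h_{j+1}^2$ has the form $\theta=t+\lambda\xi$, with $\bar\xi\in\Ext^{3,2w+1}$. Then
$$\theta^2-t^2=\lambda^2\bigl(h_0h_{j+1}^2\,\bar\xi+\bar\xi^2\bigr).$$
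This is zero, because $\bar\xi$ is either $0$ or $h_0h_{j+1}^2$.
\end{proof}

The next lemma is a variant of the inductive step in \cite{BJM2} and \cite{BX}. At this level, the version in \cite{BX} assumes that $\lambda^2\theta^2=0$ in $\Gamma_5$. We allow a leading term that is killed by $h_1$.

\begin{lem}\label{step}
Let $\theta\in\pi_n\Gamma_5(w)$ lift $h_j^2$. Suppose that $2\theta=0$ and that $\theta^2=\lambda^2z$, where $z\in\pi_{2n}\Gamma_3(2w+2)$ satisfies $h_1\bar z=0$. Then $h_{j+1}^2$ lifts to a class of order $2$ in $\pi_{2n+2}\Gamma_5(2w)$.
\end{lem}

\begin{proof}
Extend $\theta$ to a map $f:\Sigma^nM\to\Gamma_5(w)$. The reduction $\bar f$ takes $u$ to $h_j^2$, and takes $v$ into $\Ext^{1,w}=\{0,h_{j+1}\}$.

Suppose that $\bar f(v)=0$. Then $\bar f=\theta\cdot\iota$, where $\iota:M\to H\F_2$ is the bottom cohomology class. The obstruction to lifting $\bar f$ to $\Gamma_2(w)$ is $\theta\cdot\delta\iota$. By (3), $\delta\iota$ takes the top class of $M$ to $h_0$. So the obstruction takes $v$ to $h_0h_j^2\neq0$, contrary to the existence of $f$. Thus $\bar f(v)=h_{j+1}$.

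Compose the quadratic construction on $f$ with the map of Lemma \ref{K}. We obtain a map
$$F:\Sigma^{2n}K\longrightarrow\Gamma_5(2w).$$
It restricts to $\theta^2$ on the bottom cell, and $\bar F$ takes the homology class of degree $2n+2$ to $h_{j+1}^2$.

We claim that $z$ extends to a map $G:\Sigma^{2n}K\to\Gamma_3(2w+2)$. The unit of $\Gamma_2(0)=H\Z/4$ extends to a map $\iota':K\to\Gamma_2(0)$. The obstruction to lifting $\iota'$ to $\Gamma_3(0)$ is $\delta\iota':K\to\Sigma\Gamma_1(2)$. By (3), it vanishes on the homology classes of degrees $0$ and $3$, and takes the class of degree $2$ to a multiple of $h_1$. Hence $\delta(z\cdot\iota')=\bar z\cdot\delta\iota'=0$, and $z\cdot\iota'$ lifts to $\Gamma_3(2w+2)$. On the bottom cell, this lift differs from $z$ by a class coming from $\Gamma_1(2w+4)$. Such a class extends over $\Sigma^{2n}K$ by (2). Subtracting an extension proves the claim.

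Now $F-\lambda^2G$ is null on the bottom cell, so it factors through
$$\Sigma^{2n}K/S^{2n}=\Sigma^{2n+2}M.$$
Its restriction to $S^{2n+2}$ is killed by $2$. This restriction lifts $h_{j+1}^2$, because $\lambda^2G$ vanishes in $\Gamma_1(2w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allj}]
We show by induction on $j\geq4$ that there is a lift $x_j\in\pi_n\Gamma_5(w)$ of $h_j^2$ with the following properties.
\begin{enumerate}
\item[(a)] $2x_j=0$.
\item[(b)] $x_j^2=\lambda^2z$ for some $z\in\pi_{2n}\Gamma_3(2w+2)$ with $h_1\bar z=0$.
\item[(c)] The restriction of $N(x_j)$ to $\Sigma^nP_n^{n+1}$ becomes null in $\Gamma_2(2w)$.
\end{enumerate}
Lemma \ref{base} is the case $j=4$, with $z=0$.

Given $x_j$, Lemma \ref{step} produces an $x_{j+1}$ satisfying (a). By Lemma \ref{filtsq}, the image of $x_{j+1}^2$ in $\Gamma_3(4w)$ is $\lambda^2(h_0y)$ for some $y$. In particular, $x_{j+1}^2$ vanishes in $\Gamma_2(4w)$. So $x_{j+1}^2=\lambda^2z'$ for some $z'\in\pi_{4w-4}\Gamma_3(4w+2)$.

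Since $4w\geq128$, Lemma \ref{ext} gives $\Ext^{3,4w}=\Ext^{4,4w+1}=0$. Hence
$$\pi_{4w-3}\Gamma_2(4w)=0.$$
This has two consequences. First, the map
$$\lambda^2:\pi_{4w-4}\Gamma_1(4w+2)\longrightarrow\pi_{4w-4}\Gamma_3(4w)$$
is injective. So $\bar z'=h_0y$, and (b) follows from $h_0h_1=0$. Second, the two cells relevant to (c) have dimensions $4w-4$ and $4w-3$. In $\Gamma_2(4w)$, the map $N(x_{j+1})$ is null on the first, and so it is null on both. This completes the induction.

The assertion about differentials follows from (1).
\end{proof}

\section{Two remaining proofs}

Lemma \ref{K} is a form of the calculation behind Theorem \ref{bjm}. We include an argument so that the precise statement can be checked.

\begin{proof}[Proof of Lemma \ref{K}]
Let $X=\Sigma^{-2n}D_2(\Sigma^nM)$. With lower indices for the Dyer--Lashof operations, the mod $2$ homology of $X$ in degrees $0$, $1$, $2$ and $3$ has bases
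$$\{u^2\},\qquad\{Q_1u,\ uv\},\qquad\{Q_2u,\ v^2\},\qquad\{Q_3u,\ Q_1v\}.$$
Since $n\equiv2\pmod4$, the Nishida relations give
\begin{gather*}
Sq^1_*(uv)=u^2,\quad Sq^1_*Q_2u=Q_1u,\quad Sq^1_*Q_1v=v^2,\quad Sq^1_*Q_4u=Q_3u,\\
Sq^2_*Q_2u=Sq^2_*(v^2)=u^2,\qquad Sq^2_*Q_3u=Sq^2_*Q_1v=Q_1u.
\end{gather*}
So $H_i(X;\Z)=\Z/2$ for $0\leq i\leq3$, with generators reducing to $u^2$, $Q_1u$, $v^2$ and $Q_3u$.

Consider the Atiyah--Hirzebruch spectral sequence $H_p(X;\pi_q)\Rightarrow\pi_{p+q}X$, in which $d_2$ is given by $Sq^2_*$ for $q=0,1$. The differential $E^2_{2,0}\to E^2_{0,1}$ is an isomorphism. The differential $E^2_{2,1}\to E^2_{0,2}$ is onto. The image of $E^2_{3,0}\to E^2_{1,1}$ is spanned by $Q_1u$.

It follows that $\eta$ vanishes on the bottom cell of $X$. It also follows that $\pi_2X$ has at most one nonzero element. If there is one, it is the image of $\tilde\eta$ under the map $M\to X$ given by the cells $u^2$ and $uv$.

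Extend the bottom cell to a map $S^0\cup_\eta e^2\to X$. The $2$-cell maps to an integral homology class on which $Sq^2_*$ is nonzero, and that class must reduce to $v^2$. Let $\zeta\in\pi_2X$ be the composite of this map with the attaching map of the $3$-cell of $K$. We obtain a map $K\to X\cup_\zeta e^3$ of degree one on the top cell. Since $H_1(K;\F_2)=0$, we have
$$Sq^2_*[e^3]\in Sq^2_*H_3(X;\F_2)=\{0,Q_1u\}.$$
If $\zeta$ were the image of $\tilde\eta$, then $Sq^2_*[e^3]$ would be $uv$ modulo $Q_1u$. So $\zeta=0$, and the map extends over $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
By Lin \cite{Lin} and Chen \cite{Ch}, the algebra $\Ext$ is generated through filtration $5$ by $Ph_1\in\Ext^{5,14}$, $Ph_2\in\Ext^{5,16}$, and the following $Sq^0$-families. The internal degree of the $i$-th member of a family, for $i\geq0$, is $2^i$ times the number shown.
$$\begin{array}{c|l|l}
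s&\text{families}&\text{initial internal degrees}\\\hline
1&h&1\\
3&c&11\\
4&d,e,f,g,p,D_3,p'&18,21,22,24,37,65,73\\
5&n,x,D_1,H_1,Q_3&36,42,57,67,72\\
5&K,J,T,V,V',U&130,133,146,161,257,265
\end{array}$$
The family $g$ is indexed so that its first member is $g_1$. We use the relations $h_ih_{i+1}=0$, $h_{i+1}^4=0$, $h_ic_i=0$ and $h_{i+3}g_{i+1}=0$ for $i\geq0$.

Consider a monomial of filtration $3$, $4$ or $5$ and internal degree $2^k$, where $k\geq7$. It is not a single generator.

Suppose first that it is a product of $h$'s. The least index $i$ must occur two or four times. If it occurs twice, then $h_{i+1}$ also occurs. If it occurs four times, then $i\geq1$, since $4+2^m\neq2^k$. In either case the monomial is zero.

A product $c_ih_m$ never has degree a power of $2$. A product $c_ih_lh_m$ has such a degree only if $l$ or $m$ equals $i$, and then it is zero. Finally, consider $h_m$ times a generator of filtration $4$. Its degree can be a power of $2$ only if the odd part of the degree of that generator is one less than a power of $2$. The only such product is $h_{i+3}g_{i+1}=0$. This proves the first three vanishing statements.

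A monomial of degree $2^k+1$ contains a generator of odd degree. In filtration $4$, the multiples of $h_0$ vanish because $\Ext^{3,2^k}=0$. The products $c_0h_m$ do not occur, because $2^k-2^m\neq10$. The generators $e_0$, $p_0$, $D_3(0)$ and $p'_0$ have degree less than $129$. So $\Ext^{4,2^k+1}=0$. In filtration $3$ with $k\geq6$, only multiples of $h_0$ occur, and $\Ext^{2,2^k}$ is spanned by $h_{k-1}^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJM1} M. G. Barratt, J. D. S. Jones and M. E. Mahowald. Relations amongst Toda brackets and the Kervaire invariant in dimension 62. J. London Math. Soc. 30 (1984), 533--550.

\bibitem{BJM2} M. G. Barratt, J. D. S. Jones and M. E. Mahowald. The Kervaire invariant problem. Contemp. Math. 19 (1983), 9--22.

\bibitem{Brd} W. Browder. The Kervaire invariant of framed manifolds and its generalization. Ann. of Math. 90 (1969), 157--186.

\bibitem{Br} R. R. Bruner. Some remarks on the root invariant. In Stable and unstable homotopy, Fields Inst. Commun. 19, AMS, 1998.

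\bibitem{BG} R. R. Bruner and J. P. C. Greenlees. The Bredon--L\"offler conjecture. Experiment. Math. 4 (1995), 289--297.

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger. $H_\infty$ ring spectra and their applications. Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{BHS} R. Burklund, J. Hahn and A. Senger. Galois reconstruction of Artin--Tate $\mathbb R$-motivic spectra. arXiv:2010.10325.

\bibitem{BX} R. Burklund and Z. Xu. The Adams differentials on the classes $h_j^3$. arXiv:2302.11869.

\bibitem{Ch} T.-W. Chen. Determination of $\Ext_A^{5,*}(\Z/2,\Z/2)$. Topology Appl. 158 (2011), 660--689.

\bibitem{GIKR} B. Gheorghe, D. C. Isaksen, A. Krause and N. Ricka. $\mathbb C$-motivic modular forms. J. Eur. Math. Soc. 24 (2022), 3597--3628.

\bibitem{HHR} M. A. Hill, M. J. Hopkins and D. C. Ravenel. On the nonexistence of elements of Kervaire invariant one. Ann. of Math. 184 (2016), 1--262.

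\bibitem{IWX} D. C. Isaksen, G. Wang and Z. Xu. Stable homotopy groups of spheres: from dimension 0 to 90. Publ. Math. IH\'ES 137 (2023), 107--243.

\bibitem{Lin} W.-H. Lin. $\Ext_A^{4,*}(\Z/2,\Z/2)$ and $\Ext_A^{5,*}(\Z/2,\Z/2)$. Topology Appl. 155 (2008), 459--496.

\bibitem{LWX} W. Lin, G. Wang and Z. Xu. On the last Kervaire invariant problem. arXiv:2412.10879.

\bibitem{MT} M. Mahowald and M. Tangora. Some differentials in the Adams spectral sequence. Topology 6 (1967), 349--369.

\bibitem{May} J. P. May. A brief note on the Hopf and Kervaire invariant one problems. arXiv:2609.18942.

\bibitem{Mil} R. J. Milgram. Symmetries and operations in homotopy theory. Proc. Sympos. Pure Math. 22 (1971), 203--211.

\bibitem{Ni} G. Nishida. The nilpotency of elements of the stable homotopy groups of spheres. J. Math. Soc. Japan 25 (1973), 707--732.

\bibitem{Pst} P. Pstr\c{a}gowski. Synthetic spectra and the cellular motivic category. Invent. Math. 232 (2023), 553--681.

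\bibitem{Toda} H. Toda. Composition methods in homotopy groups of spheres. Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem{WX} G. Wang and Z. Xu. The triviality of the 61-stem in the stable homotopy groups of spheres. Ann. of Math. 186 (2017), 501--580.

\bibitem{Xu} Z. Xu. The strong Kervaire invariant problem in dimension 62. Geom. Topol. 20 (2016), 1611--1624.

\end{thebibliography}
\end{document}
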